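\documentclass{amsart}
\title{Effective lower bounds for arcs containing six lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{heuristic}{Heuristic}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}

\begin{document}

\begin{abstract}
We study how close together six lattice points on a circle of radius $R$ can be. Cilleruelo and C\'ordoba proved that an arc containing them has length at least $R^{2/5}$. We improve this to $cR^{2/5}(\log R)^{\kappa}$, with effective absolute constants $c,\kappa>0$, for every center and every lattice of covolume one. The proof attaches to six close points a Thue equation of degree $12$ with small coefficients. We obtain similar effective bounds for five or six close divisors of an integer $N$. We also show that the known lower bound for the spread of $k$ divisors of size $N^{j/k}$ is attained infinitely often, up to constants, if and only if $j(k-j)\le k$.
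\end{abstract}

\maketitle

\section{Introduction}

This paper is about lattice points that lie unusually close together on a conic. The two basic examples are the circle $x^2+y^2=R^2$ and the hyperbola $xy=N$, whose lattice points correspond to the divisors of $N$. In both cases the standard lower bounds for the spacing come from writing down a nonzero integer and using the fact that its absolute value is at least $1$. We will show that, in the first open cases, there are integers of this kind that must be considerably larger.

Cilleruelo and C\'ordoba \cite{cc} proved that an arc of the circle $x^2+y^2=R^2$ of length
\begin{equation}\label{cc bound}
R^{\frac12-\frac{1}{4\lfloor m/2\rfloor+2}}
\end{equation}
contains at most $m$ lattice points. Thus three or four points need an arc of length $R^{1/3}$, and five or six points need an arc of length $R^{2/5}$. For three and four points this is sharp up to a constant, and the best constants were found by Cilleruelo \cite{three} and by Cilleruelo and Granville \cite{close}.

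\subsection{Questions and Heuristics}

In their survey \cite{survey}, Cilleruelo and Granville record that \eqref{cc bound} is the best result known for every $m\ge4$, and they raise the problem of deciding whether it is sharp. We will be concerned with the case $m=5$.

\begin{question}[Sharpness question, circle version]
Are there infinitely many circles with six lattice points on an arc of length $O(R^{2/5})$? If not, by what function of $R$ can the lower bound be multiplied?
\end{question}

For the hyperbola the size of the divisors is an additional parameter. For integers $1\le j\le k-1$, put
\[
e(k,j)=\frac{j(j-1)}{k(k-1)}.
\]
It follows from a theorem of Cilleruelo and Jim\'enez-Urroz \cite{hyperbola} that an interval containing $k$ divisors of $N$, all of them at least $N^{j/k}$, has length at least $N^{e(k,j)}$.

\begin{defn}
Let $t\ge2$. A \emph{$(k,j,t)$-cluster} for a positive integer $N$ is a list $d_1,\dotsc,d_k$ of distinct positive divisors of $N$ such that
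\[
d_a\ge t^{-1}N^{j/k}\quad\text{and}\quad |d_a-d_b|\le tN^{e(k,j)}\qquad\text{for all } a,b.
\]
\end{defn}

\begin{question}[Sharpness question, divisor version]
For which $(k,j)$ is there a constant $t$ such that infinitely many $N$ have a $(k,j,t)$-cluster?
\end{question}

A random model, described in Section~\ref{heuristics}, suggests the following answer. The model is not used in any proof.

\begin{heuristic}\label{guess}
The bound for divisors is sharp exactly when $j(k-j)\le k$. The bound for six points on a circle is not sharp.
\end{heuristic}

\subsection{Results}

Our main result answers the first part of the circle version negatively, and gives a rate.

\begin{thm}\label{circle}
There are effectively computable absolute constants $c,\kappa>0$ with the following property. Let $\Lambda\subset\R^2$ be a lattice of covolume $1$, and consider a circle of radius $R\ge2$ with any center. An arc of this circle containing six points of $\Lambda$ has length at least
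\[
cR^{2/5}(\log R)^{\kappa}.
\]
\end{thm}

Since the lattice is arbitrary, this is equivalent to a statement about $\Z^2$ that is uniform over all ellipses.

Here is the idea. The known exponent is the same for five points as for six. So if six points nearly attain it, then so does each of their six subsets of five points, and we obtain six small integers. These are the coefficients of a linear relation among the values of quadratic polynomials at the points. Up to affine equivalence, the configurations satisfying a given relation are parametrized by the lines on a quadric surface. On either family of lines, the condition that the points be close becomes a Thue equation, to which Baker's method applies.

The same approach works for divisors.

\begin{thm}\label{effective divisors}
There are effectively computable absolute constants $c,\kappa>0$ with the following property. Let $(k,j)$ be one of $(5,2)$, $(5,3)$, $(6,3)$. If $N^{j/k}\le d_1<\dotsb<d_k$ are divisors of $N$, then
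\[
d_k-d_1\ge cN^{e(k,j)}(\log N)^{\kappa}.
\]
The exponents $e(k,j)$ are $1/10$, $3/10$ and $1/5$ respectively.
\end{thm}

For other $(k,j)$ we do not obtain a Thue equation. We do obtain a curve, and this is enough for a complete answer to the divisor version.

\begin{thm}\label{all divisors}
Let $1\le j\le k-1$. If $j(k-j)\le k$, then for some $t$ infinitely many $N$ have a $(k,j,t)$-cluster. If $j(k-j)>k$, then for each $t$ only finitely many $N$ have one.
\end{thm}

The condition $j(k-j)\le k$ holds precisely when $j=1$, $j=k-1$ or $(k,j)=(4,2)$. The finiteness statement depends on Siegel's theorem, so it is not effective.

\begin{rem}
We do not improve the exponent $2/5$ itself. We also do not decide whether five points of a circle can lie on an arc of length $O(R^{2/5})$ infinitely often. Five such points supply only one small integer, and the method does not start.

Cilleruelo and Granville conjectured in \cite{survey} that arcs of length $R^{1-\epsilon}$ contain $O_\epsilon(1)$ lattice points. The recent preprint \cite{radical} deduces this from a joint radical inequality. That statement concerns an unspecified number of points, whereas our results concern particular numbers of points.
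\end{rem}

\begin{rem}
The integers from which we start are not new. Lemma~\ref{vandermonde} is the divisibility underlying \cite{cc, hyperbola}. Determinant proofs of bounds of this type appear in Ramana \cite{ramana} and in \cite{survey}, and determinants of monomials evaluated at lattice points are the basis of the method of Bombieri and Pila \cite{bp}. The curves in Section~\ref{general} are isoresidual curves in the sense of Chen, Gendron, Prado and Tahar \cite{isoresidual}, and the differential that we use on them is the one studied there. They compute the genus for generic residues. We need arbitrary nonzero residues, so we argue directly.
\end{rem}

\section{The connection between close points and Thue equations}

\subsection{Preliminaries}

Throughout, $t\ge2$ is a real parameter, and $t^{O(1)}$ stands for a quantity between $t^{-C}$ and $t^{C}$, where $C$ is effectively computable and depends at most on $k$. A rational number is \emph{small} if its numerator and denominator have absolute value at most $t^{O(1)}$. A vector or polynomial is small if its coefficients are. We write $|\xi|$ for the maximum norm of a vector $\xi$.

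We use three published theorems. The first is due to Baker \cite{baker}, and we quote the version of Bugeaud and Gy\H{o}ry \cite{bg}.

\begin{thm}\label{baker}
Let $F$ be a binary form of degree $n\ge3$, irreducible over $\Q$, with integer coefficients of absolute value at most $H$, where $H\ge3$. If $\xi\in\Z^2$ and $0<|F(\xi)|\le H$, then
\[
\log|\xi|\le c(n)H^{2n-2}(\log H)^{2n},
\]
where $c(n)$ is effectively computable.
\end{thm}

\begin{thm}[Cassels \cite{cassels}]\label{cassels}
If a quadratic form in $n$ variables, with integer coefficients of absolute value at most $H\ge1$, has a nonzero rational zero, then it has a nonzero integer zero $u$ with $|u|\le c'(n)H^{(n-1)/2}$, where $c'(n)$ is effectively computable.
\end{thm}

\begin{thm}[Siegel \cite{siegel}]\label{siegel}
Let $X$ be a smooth, projective, geometrically irreducible curve over $\Q$, and let $g\in\Q(X)$ be nonconstant. If $g$ takes integer values at infinitely many points of $X(\Q)$, then $X$ has genus $0$ and $g$ has at most two distinct poles.
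\end{thm}

Let $\D=\C[\eta]/(\eta^2)$. The following elementary fact is used in all three proofs.

\begin{lemma}\label{rigid}
Let $c_1,\dotsc,c_k$ be nonzero integers, and consider the equations
\begin{equation}\label{moments}
\sum_{a=1}^kc_ax_a^m=0\qquad(1\le m\le k-2)
\end{equation}
in $x_3,\dotsc,x_k$, where $x_1=0$ and $x_2=1$. Their Jacobian matrix is invertible at each complex point where the $x_a$ are distinct. Consequently, a solution over $\D$ in which the $x_a$ are distinct modulo $\eta$ has all $x_a\in\C$.
\end{lemma}

\begin{proof}
The Jacobian matrix $(mc_ax_a^{m-1})$ is a Vandermonde matrix with rescaled rows and columns. For a solution over $\D$, the vector of coefficients of $\eta$ lies in its kernel.
\end{proof}

Given nonzero integers $c_1,\dotsc,c_k$ with sum $0$, put
\[
\langle u,v\rangle=\sum_ac_au_av_a,\qquad W=\Bigl\{u\in\Q^k:\ \sum_ac_au_a=0,\ u_k=0\Bigr\}.
\]
The vector $\mathbf 1=(1,\dotsc,1)$ is isotropic, and $W$ is isometric to $\mathbf 1^\perp/\Q\mathbf 1$. So $W$ is a nondegenerate quadratic space of dimension $k-2$. A \emph{hyperbolic pair} is a pair of isotropic vectors $e,f$ with $\langle e,f\rangle=1$.

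\begin{lemma}\label{basis}
Suppose that the $c_a$ are small.
\begin{enumerate}[(i)]
\item If $k=5$ and $W$ has a nonzero isotropic vector, then $W$ has a small basis $e,f,h$, where $e,f$ is a hyperbolic pair orthogonal to $h$.
\item If $k=6$ and $W$ contains a totally isotropic plane, then $W$ has a small basis consisting of two mutually orthogonal hyperbolic pairs $e_1,f_1$ and $e_2,f_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $W$ has a small basis, so Theorem~\ref{cassels} gives a small isotropic vector $e\ne0$. Rescale a basis vector not orthogonal to $e$ to get a small $v$ with $\langle e,v\rangle=1$, and put $f=v-\frac12\langle v,v\rangle e$. By Cramer's rule, the orthogonal complement of $e,f$ has a small basis. This proves (i). In (ii) the complement is isotropic by Witt's theorem, and we repeat the construction in it.
\end{proof}

\subsection{A linear relation for six points on a conic}

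For points $p_a=(x_a,y_a)$, let $\Delta(p_1,p_2,p_3)$ be the determinant with rows $(1,x_a,y_a)$.

\begin{defn}
Let $\nu(x,y)=(1,x,y,x^2,xy,y^2)$. The \emph{conic polynomial} of five points $p_1,\dotsc,p_5$ is the determinant with rows $\nu(p_1),\dotsc,\nu(p_5),\nu(x,y)$. If its quadratic part is $Ax^2+Bxy+Cy^2$, we put
\[
\delta(p_1,\dotsc,p_5)=B^2-4AC.
\]
\end{defn}

The conic polynomial vanishes at the five points, and $\delta$ is a polynomial in their coordinates with integer coefficients. An invertible affine map whose linear part has determinant $g$ acts on $\nu$ by a matrix of determinant $g^4$. Applying it to the points therefore multiplies $\Delta$ by $g$ and $\delta$ by $g^8g^{-2}=g^6$. In particular, $\delta$ is homogeneous of degree $12$.

The next definition covers circles and hyperbolas at once.

\begin{defn}
Let $z,w$ be affine functions of $(x,y)$ with complex coefficients, whose linear parts have determinant of absolute value $1$, and let $N>0$ be real. A \emph{sextuple of level $N$} consists of six distinct points $p_a\in\Z^2$ on the conic $zw=N$, for some such $z$ and $w$. We write
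\[
z_a=z(p_a),\qquad\theta_{ab}=\frac{|z_a-z_b|}{|z_az_b|^{1/2}}.
\]
\end{defn}

\begin{lemma}\label{six relation}
Every sextuple of level $N$ has $\max\theta_{ab}\ge N^{-3/10}$. If $\max\theta_{ab}\le tN^{-3/10}$, then:
\begin{enumerate}[(i)]
\item $\delta(p_1,\dotsc,p_5)$ is a small nonzero integer;
\item $|\Delta(p_a,p_b,p_c)|=t^{O(1)}N^{1/10}$ for distinct $a,b,c$;
\item there are small nonzero integers $c_1,\dotsc,c_6$ such that $\sum_ac_ah(p_a)=0$ for every polynomial $h$ of degree at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $z_a$ are distinct and nonzero. Take five of the points and work in the coordinates $(z,w)$. By B\'ezout's theorem their conic polynomial is $\lambda(zw-N)$ for some $\lambda$. The coefficient of $zw$ is, up to sign, the determinant with rows $(1,z_a,N/z_a,z_a^2,N^2/z_a^2)$. This is a Vandermonde determinant, and we find
\begin{equation}\label{delta size}
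|\delta|=|\lambda|^2=\Bigl(N^3\prod\theta_{ab}\Bigr)^2,
\end{equation}
where the product is over the ten pairs among the five points. The value $|\delta|$ is the same in the coordinates $(x,y)$, so it is a positive integer. This proves the first assertion.

Now assume $\max\theta_{ab}\le tN^{-3/10}$. Then \eqref{delta size} gives $1\le|\delta|\le t^{20}$ for any five of the points, and also $\theta_{ab}\ge t^{-9}N^{-3/10}$ for any two. Since $|\Delta(p_a,p_b,p_c)|=N\theta_{ab}\theta_{ac}\theta_{bc}$, we have (i) and (ii).

Let $C_a\in\Z[x,y]$ be the conic polynomial of the points other than $p_a$. All six are nonzero multiples of $zw-N$, so $C_a=\lambda_aC$ for one primitive $C\in\Z[x,y]$ and nonzero integers $\lambda_a$. Since $\lambda_a^2$ divides the corresponding $\delta$, we have $|\lambda_a|\le t^{10}$. If $\deg h\le2$, the $7\times7$ matrix whose rows are the values of $(\nu,h)$ at $p_1,\dotsc,p_6,(x,y)$ is singular. Expand its determinant along the last column. The cofactor of $h(x,y)$ is zero, as the six points lie on a conic, so $\sum_a(-1)^aC_a\,h(p_a)=0$. Take $c_a=(-1)^a\lambda_a$.
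\end{proof}

\subsection{A linear relation for clusters of divisors}

\begin{lemma}\label{vandermonde}
Let $d_1,\dotsc,d_m$ be distinct positive divisors of $N$, and let $1\le j\le m$. Then
\[
A_j(d_1,\dotsc,d_m)=\frac{N^{j(j-1)/2}\prod_{a<b}(d_b-d_a)}{(d_1\dotsm d_m)^{j-1}}
\]
is a nonzero integer multiple of $\prod_{a<b}(d_b-d_a)/\gcd(d_a,d_b)$.
\end{lemma}

\begin{proof}
Fix a prime. Let $v$ be the valuation of $N$, and let $v_1\le\dotsb\le v_m\le v$ be the valuations of the divisors. The valuation of $\prod_{a<b}\gcd(d_a,d_b)/(d_1\dotsm d_m)^{j-1}$ is
\[
\sum_{i=1}^m(m-i-j+1)v_i\ge-\bigl(1+2+\dotsb+(j-1)\bigr)v.\qedhere
\]
\end{proof}

\begin{lemma}\label{divisor relation}
Let $2\le j\le k-2$, and let $d_1,\dotsc,d_k$ be a $(k,j,t)$-cluster for $N$. Put
\[
c_a=(-1)^aA_j(d_1,\dotsc,\widehat{d_a},\dotsc,d_k),\qquad K=(-1)^kA_j(d_1,\dotsc,d_k).
\]
These are small nonzero integers, and $d_a=t^{O(1)}N^{j/k}$ and $|d_a-d_b|=t^{O(1)}N^{e(k,j)}$ for $a\ne b$. Moreover,
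\begin{equation}\label{K}
c_ad_a^{1-j}\prod_{b\ne a}(d_a-d_b)=K\qquad(1\le a\le k),
\end{equation}
and
\begin{equation}\label{lagrange}
\sum_ac_ad_a^{1-j+m}=\begin{cases}0&\text{if }0\le m\le k-2,\\K&\text{if }m=k-1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Insert the inequalities defining a cluster into the formulas for $|c_a|$ and $|K|$. The resulting exponents of $N$ are
\[
j(j-1)\Bigl(\frac12+\frac{k-2}{2k}-\frac{k-1}{k}\Bigr)=0\quad\text{and}\quad j(j-1)\Bigl(\frac12+\frac12-1\Bigr)=0,
\]
so these integers are small. As $|K|\ge1$ and $j\ge2$, each of the inequalities inserted is an equality up to a factor $t^{O(1)}$. Equation \eqref{K} follows from the definitions. Finally, \eqref{lagrange} follows from \eqref{K} and Lagrange's formula for $\sum_ad_a^m/\prod_{b\ne a}(d_a-d_b)$.
\end{proof}

\subsection{Consequences of Baker's theorem}

The binary forms that arise below may be reducible. What we will be able to prove is that they have a simple zero, and this is sufficient.

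\begin{prop}\label{thue}
Let $D_1,\dotsc,D_r$ be small integral binary quadratic forms that span the space of all binary quadratic forms. Let $F$ be a small integral binary form of degree $n\in\{6,12\}$. Assume that every zero of $F$ in $\mathbb P^1(\C)$ at which no $D_i$ vanishes is simple.

Let $\xi\in\Z^2$ be primitive, $g\in\Q^\times$ and $B>0$. Suppose that each $gD_i(\xi)$ is an integer of absolute value $t^{O(1)}B$, and that $g^{n/2}F(\xi)$ is a small nonzero integer. Then $\log B\le t^{O(1)}$.
\end{prop}

\begin{proof}
Each monomial of degree $2$ is a linear combination of three of the $D_i$ with small coefficients. Hence $g\xi_1^2$ and $g\xi_2^2$ have small denominators. So does $g$, because $\xi$ is primitive, and thus $|g|^{-1}\le t^{O(1)}$. Since $F(\xi)$ is a nonzero integer and $g^{n/2}F(\xi)$ is small, we get $|g|=t^{O(1)}$ and $|F(\xi)|=t^{O(1)}$. It follows that
\begin{equation}\label{sizes}
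|\xi|^2=t^{O(1)}B,\qquad|D_i(\xi)|=t^{O(1)}|\xi|^2.
\end{equation}
It remains to bound $\log|\xi|$. We may assume that $|\xi|$ exceeds a large fixed power of $t$, and by symmetry that $|\xi_1|\le|\xi_2|$.

Put $\beta=\xi_1/\xi_2$. Then $0<|F(\beta,1)|\le t^{O(1)}|\xi|^{-n}<1$. The polynomial $F(T,1)$ has integer coefficients and degree at most $n$, so it has a root $\alpha$ with
\[
|\alpha-\beta|\le|F(\beta,1)|^{1/n}\le t^{O(1)}|\xi|^{-1}.
\]
By \eqref{sizes} we have $|D_i(\beta,1)|=t^{O(1)}$. As $|\xi|$ is large and the $D_i$ are small, no $D_i(\alpha,1)$ vanishes. Therefore $(\alpha:1)$ is a simple zero of $F$.

If $F$ is irreducible over $\Q$, apply Theorem~\ref{baker}. Otherwise write $F=F_1F_2$ over $\Z$, where $F_1$ is the irreducible factor vanishing at $(\alpha:1)$. The two forms are small and have positive degree, and they are coprime because the zero is simple. Let $\rho\ne0$ be their resultant. For $i=1,2$, the Sylvester matrix provides small integral forms $G_1,G_2$ of degree at most $n-2$ with
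\[
G_1(\xi)F_1(\xi)+G_2(\xi)F_2(\xi)=\rho\,\xi_i^{n-1}.
\]
Both $F_1(\xi)$ and $F_2(\xi)$ divide $F(\xi)$, so they are small. Hence $|\xi|^{n-1}\le t^{O(1)}|\xi|^{n-2}$, which is more than we need.
\end{proof}

We will check the hypothesis on zeros with the following test.

\begin{lemma}\label{test}
Suppose that $D_1,\dotsc,D_r$ span the binary quadratic forms, and that $\alpha\in\C^2$ is a multiple zero of a binary form $F$ at which no $D_i$ vanishes. Then there is $\tilde\alpha\in\D^2$, congruent to $\alpha$ modulo $\eta$, such that $F(\tilde\alpha)=0$ and the ratios $D_i(\tilde\alpha)/D_1(\tilde\alpha)$ do not all lie in $\C$.
\end{lemma}

\begin{proof}
Take $\tilde\alpha=\alpha+\eta\alpha'$, where $\alpha,\alpha'$ is a basis of $\C^2$. Then $F(\tilde\alpha)=0$. Let $\ell,\ell'$ be the dual basis. The quadratic forms $\ell^2$ and $\ell\ell'$ take the values $1$ and $\eta$ at $\tilde\alpha$, so the $D_i(\tilde\alpha)$ span $\D$ over $\C$.
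\end{proof}

\section{Heuristics}\label{heuristics}

We briefly explain Heuristic~\ref{guess}, ignoring logarithmic factors throughout.

The divisors in a cluster agree to relative precision $N^{e(k,j)-j/k}=N^{-j(k-j)/(k(k-1))}$. Treat the $k-1$ ratios $d_a/d_1$ as independent random quantities. Then the expected number of $N\in[X,2X]$ having a cluster is about
\[
X^{1-j(k-j)/k}.
\]
Summed over dyadic $X$, this diverges exactly when $j(k-j)\le k$.

Similarly, about $X^2$ circles centered at the origin have radius in $[X,2X]$ and pass through lattice points. The expected number with $k$ lattice points on an arc of length $X^{\alpha}$ is about $X^{2-(k-1)(1-\alpha)}$. For four points and $\alpha=1/3$ the exponent is $0$, in agreement with the sparse families found in \cite{close}. For six points and $\alpha=2/5$ it is $-1$.

The model cannot be trusted by itself, since it overlooks algebraic families. It predicts that six points need $\alpha\ge3/5$. But let $\mathsf F_n$ be the Fibonacci numbers, and multiply the four Gaussian integers $\mathsf F_{n+r}+i\mathsf F_{n+r+1}$, $1\le r\le4$, after conjugating exactly two of them. For large $n$ this gives six points on an arc of length $O(R^{1/2})$. Our proofs have to rule out families of this kind at the critical exponent, and Lemma~\ref{rigid} is what does so.

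\section{Proof of Theorem~\ref{circle} by a Thue equation of degree 12}

We first prove the theorem in the following form.

\begin{prop}\label{main}
If a sextuple of level $N$ has $\max\theta_{ab}\le tN^{-3/10}$, then $\log N\le t^{O(1)}$.
\end{prop}

\begin{proof}
Let $c_1,\dotsc,c_6$ be as in Lemma~\ref{six relation}. Their sum is $0$, so they define a quadratic space $W$. Translate so that $p_6=0$. By Lemma~\ref{six relation}(iii), the coordinate vectors $(x_a)_a$ and $(y_a)_a$ lie in $W$ and span a totally isotropic subspace. This subspace is a plane, because the points are not collinear.

Take the basis of Lemma~\ref{basis}(ii). The totally isotropic planes form the two rulings of a split quadric surface, and exchanging $e_2$ with $f_2$ exchanges the rulings. We may therefore assume that our plane is spanned by $X(\xi)$ and $Y(\xi)$ for some primitive $\xi\in\Z^2$, where
\[
X(s)=q(s_1e_1+s_2e_2),\qquad Y(s)=q(s_2f_1-s_1f_2).
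\]
Here $s=(s_1,s_2)$ is a pair of variables, and $q$ is a small positive integer that clears denominators. Put $P_a(s)=(X_a(s),Y_a(s))$. There is a matrix $M\in\GL_2(\Q)$ with $p_a=MP_a(\xi)$ for all $a$. Let $g=\det M$.

For every $s$, the vectors $X(s)$ and $Y(s)$ are isotropic, orthogonal to each other and orthogonal to $\mathbf 1$. So, identically in $s$,
\begin{equation}\label{family relation}
\sum_ac_ah(P_a(s))=0\qquad(\deg h\le2).
\end{equation}
Define
\[
D_{abc}(s)=\Delta(P_a(s),P_b(s),P_c(s))\quad(a<b<c),\qquad F(s)=\delta(P_1(s),\dotsc,P_5(s)).
\]
These are small integral forms, of degrees $2$ and $12$. Since $P_6=0$, the $D_{ab6}$ are the Pl\"ucker coordinates of
\[
X(s)\wedge Y(s)=q^2\bigl(-s_1^2\,e_1\wedge f_2+s_1s_2\,(e_1\wedge f_1-e_2\wedge f_2)+s_2^2\,e_2\wedge f_1\bigr).
\]
The three bivectors on the right are linearly independent, so the $D_{abc}$ span the binary quadratic forms. By Lemma~\ref{six relation}, each $gD_{abc}(\xi)=\Delta(p_a,p_b,p_c)$ is an integer of absolute value $t^{O(1)}N^{1/10}$, and $g^6F(\xi)=\delta(p_1,\dotsc,p_5)$ is a small nonzero integer. The result will follow from Proposition~\ref{thue}, with $B=N^{1/10}$, once we verify its hypothesis on zeros.

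Suppose that $\alpha$ is a multiple zero of $F$ at which no $D_{abc}$ vanishes. Take $\tilde\alpha$ from Lemma~\ref{test}, and put $Q_a=P_a(\tilde\alpha)\in\D^2$. Let $C\in\D[x,y]$ be the conic polynomial of $Q_1,\dotsc,Q_5$. It vanishes at these five points, and also at $Q_6$, by \eqref{family relation} and the fact that $c_6\ne0$. Modulo $\eta$ no three of the points are collinear, so $C$ reduces to the equation of a smooth conic. The discriminant of the quadratic part of $C$ is $F(\tilde\alpha)=0$.

We now normalize by affine changes of coordinates over $\D$. These preserve the relation \eqref{family relation} at the points $Q_a$, and multiply all the $\Delta(Q_a,Q_b,Q_c)$ by the same unit. The quadratic part of $C$ is nonzero modulo $\eta$, so we can arrange that the coefficient of $x^2$ is a unit. Completing the square, we find that $C$ is a unit times $x^2+b_1x+b_2y+b_3$. Smoothness implies that $b_2$ is a unit. Hence we can arrange that $C$ is a unit times $x^2-y$. Then $Q_a=(u_a,u_a^2)$, with the $u_a\in\D$ distinct modulo $\eta$. A further affine change preserving the parabola makes $u_1=0$ and $u_2=1$.

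Taking $h=x,\,y,\,xy,\,y^2$ in \eqref{family relation} gives $\sum_ac_au_a^m=0$ for $1\le m\le4$. By Lemma~\ref{rigid}, all the $u_a$ lie in $\C$. So do all the ratios $D_{abc}(\tilde\alpha)/D_{123}(\tilde\alpha)$, contrary to the choice of $\tilde\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circle}]
Use a basis of $\Lambda$ to identify it with $\Z^2$. Let $U,V$ be Euclidean coordinates with origin at the center of the circle, and put
\[
z=(U+iV)/\sqrt2,\qquad w=(U-iV)/\sqrt2.
\]
As $\Lambda$ has covolume $1$, six lattice points on an arc of length $L$ form a sextuple of level $N=R^2/2$, and $\theta_{ab}\le L/R$. Put $\tau=N^{3/10}L/R$. Lemma~\ref{six relation} gives $\tau\ge1$. Proposition~\ref{main}, with $t=2\tau$, gives $\log N\le(2\tau)^{C}$ for an effective absolute constant $C>0$. Since $\log N\ge\log R$ for $R\ge2$, the theorem follows with $\kappa=1/C$.
\end{proof}

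\section{Proof of Theorem~\ref{effective divisors}}

It is enough to show that a $(k,j,t)$-cluster for $N$ forces
\begin{equation}\label{goal}
\log N\le t^{O(1)}.
\end{equation}
Indeed, in the situation of the theorem $\tau=(d_k-d_1)N^{-e(k,j)}$ is at least $1$ by Lemma~\ref{vandermonde}, and we can take $t=2\tau$.

If $(k,j)=(6,3)$, the points $(d_a,N/d_a)$ form a sextuple of level $N$ with $z=x$, $w=y$ and $\theta_{ab}\le t^2N^{-3/10}$. So \eqref{goal} follows from Proposition~\ref{main}.

If $(k,j)=(5,3)$, the estimates in Lemma~\ref{divisor relation} show that the divisors $N/d_a$ form a $(5,2,t^{C})$-cluster for some absolute constant $C$. We may therefore assume $(k,j)=(5,2)$.

Take $c_a$ and $K$ from Lemma~\ref{divisor relation}, and put $u_a=d_a-d_5$. Equation \eqref{lagrange} gives
\[
\sum_ac_a=\sum_ac_au_a=\sum_ac_au_a^2=0,\qquad\sum_ac_au_a^3=K.
\]
Thus $u$ is a nonzero isotropic vector of $W$. With the basis of Lemma~\ref{basis}(i), the isotropic lines are parametrized by
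\[
U(s)=q\bigl(s_1^2\,e+s_1s_2\,h-\tfrac12\langle h,h\rangle s_2^2\,f\bigr),
\]
where $q$ is a small positive integer that clears denominators. Write $u=gU(\xi)$ with $\xi\in\Z^2$ primitive and $g\in\Q^\times$. Define
\[
D_{ab}=U_a-U_b\quad(a<b),\qquad F=\sum_ac_aU_a^3.
\]
These are small integral forms, of degrees $2$ and $6$. The $D_{ab}$ span the binary quadratic forms, because $U_5=0$, the vectors $e,h,f$ are independent, and $\langle h,h\rangle\ne0$. Each $gD_{ab}(\xi)=d_a-d_b$ is an integer of absolute value $t^{O(1)}N^{1/10}$, and $g^3F(\xi)=K$ is small and nonzero.

Suppose that $F$ has a multiple zero at which no $D_{ab}$ vanishes, and take $\tilde\alpha$ from Lemma~\ref{test}. Then $\sum_ac_aU_a(\tilde\alpha)^m=0$ for $0\le m\le3$. It follows that the elements
\[
x_a=\frac{U_a(\tilde\alpha)-U_1(\tilde\alpha)}{U_2(\tilde\alpha)-U_1(\tilde\alpha)}\in\D
\]
satisfy \eqref{moments}, and they are distinct modulo $\eta$. By Lemma~\ref{rigid} they lie in $\C$. So do the ratios $D_{ab}(\tilde\alpha)/D_{12}(\tilde\alpha)=x_b-x_a$, which is a contradiction. Proposition~\ref{thue} now gives \eqref{goal}. \qed

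\section{Proof of Theorem~\ref{all divisors}}\label{general}

We begin with the examples. For $j=1$, take $N=(n+1)\dotsm(n+k)$ and $d_a=n+a$. For $j=k-1$, take the complementary divisors.

For $(k,j)=(4,2)$, let $u_r=\mathsf L_{n+r}$ and $v_r=\mathsf F_{n+r}$ be Lucas and Fibonacci numbers. The integer $N=5u_1u_2u_3v_1v_2v_3$ has the divisors
\[
5u_1v_2v_3,\qquad 5v_1u_2v_3,\qquad 5v_1v_2u_3,\qquad u_1u_2u_3.
\]
Let $\varphi$ be the golden ratio and $\psi=-\varphi^{-2}$. These divisors equal $5\sqrt5\,v_1v_2v_3\,(1+2\mu\psi^n+O(\psi^{2n}))$ for the four distinct values $\mu=\psi,\ \psi^2,\ \psi^3,\ \psi+\psi^2+\psi^3$. For large $n$ they are therefore distinct, of order $\varphi^{3n}$, and within $O(\varphi^n)$ of each other. Since $N$ has order $\varphi^{6n}$ and $e(4,2)=1/6$, they form a cluster.

From now on assume $j(k-j)>k$, so that $2\le j\le k-2$. Fix $t$, and suppose that we have $(k,j,t)$-clusters for a sequence of $N$ tending to infinity. By Lemma~\ref{divisor relation} we may assume that $c_1,\dotsc,c_k$ are the same for all of them. To each cluster attach
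\[
\epsilon=\frac{d_2-d_1}{d_1},\qquad x_a=\frac{d_a-d_1}{d_2-d_1},\qquad y_a=1+\epsilon x_a=\frac{d_a}{d_1}.
\]
By the same lemma, $\epsilon$ is nonzero and tends to $0$, the $x_a$ are bounded, and their differences are bounded away from $0$. Also, \eqref{lagrange} gives
\begin{equation}\label{curve}
\sum_ac_a(1+\epsilon x_a)^{1-j}x_a^m=0\qquad(1\le m\le k-2).
\end{equation}

Regard $\epsilon,x_3,\dotsc,x_k$ as coordinates, with $x_1=0$ and $x_2=1$. Let $\mathcal C$ be the variety defined by \eqref{curve} in the open set where the $x_a$ are distinct and the $y_a$ are nonzero. At $\epsilon=0$ the equations become \eqref{moments}. So by Lemma~\ref{rigid}, $\mathcal C$ is a smooth curve near each point with $\epsilon=0$, and $\epsilon$ is a local parameter there.

Pass to a subsequence whose points converge to a point of $\mathcal C$ with $\epsilon=0$ and all lie on one geometrically irreducible component $Z$. Then $Z$ contains the limit, so it is a curve. It has infinitely many rational points, so it is defined over $\Q$. Let $X$ be its smooth projective model. Let $E\subset X$ be the set of points of $Z$ where $\epsilon=0$. This set is finite, nonempty and Galois stable.

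\begin{lemma}\label{degree}
The curve $X$ has genus $0$, and $|E|\le2$. For $a\ne b$, the function $y_a/y_b$ has degree $|E|$ and takes the value $1$ only on $E$.
\end{lemma}

\begin{proof}
The function
\[
g_{ab}=\frac{y_b}{y_a-y_b}=\frac{1+\epsilon x_b}{\epsilon(x_a-x_b)}
\]
has a simple pole at each point of $E$. Its value at a cluster is $d_b/(d_a-d_b)$. By Lemma~\ref{vandermonde}, the denominator of this number divides $c_i$ for any $i\notin\{a,b\}$. Theorem~\ref{siegel}, applied to $c_ig_{ab}$, shows that $X$ has genus $0$ and that $g_{ab}$ has at most two poles.

Suppose that $g_{ab}$ has a pole outside $E$. Then $E$ is a single point and both poles are rational. In a suitable coordinate $u$ over $\Q$, the function $g_{ab}$ is a Laurent polynomial containing both positive and negative powers of $u$. By the rational root theorem, only finitely many $u\in\Q$ make $c_ig_{ab}$ an integer, which is a contradiction. So the polar divisor of $g_{ab}$ is exactly $E$. The lemma follows because $y_a/y_b=1+1/g_{ab}$.
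\end{proof}

By \eqref{K}, the function
\begin{equation}\label{function K}
\mathcal K=c_ay_a^{1-j}\prod_{b\ne a}(y_a-y_b)
\end{equation}
on $X$ does not depend on $a$. Let $S$ be the set of points of $X$ at which some $y_a$ has a zero or a pole. It is disjoint from $E$. We will bound $|S|$ from above and from below.

Let $P\in S$, and put $v_a=\ord_Py_a$. These integers are not all equal, since $y_1=1$. By Lemma~\ref{degree} we have $\ord_P(y_a-y_b)=\min(v_a,v_b)$. So \eqref{function K} shows that the function
\[
\phi(v)=\sum_{b=1}^k\min(v,v_b)-jv
\]
has the same value at every $v_a$. If $v<v'$ are consecutive values among the $v_a$, then
\[
0=\phi(v')-\phi(v)=(v'-v)\bigl(\#\{b:v_b\ge v'\}-j\bigr).
\]
Hence $P$ is a zero of $y_a/y_b$ for at least $j(k-j)$ ordered pairs $(a,b)$. Each of the $k(k-1)$ functions $y_a/y_b$ has degree $|E|$, so
\begin{equation}\label{upper}
|S|\le\frac{k(k-1)}{j(k-j)}|E|<(k-1)|E|.
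\end{equation}

For the lower bound, consider the differential $\omega=\sum_ac_a\,dy_a/y_a$. Its poles are simple and lie in $S$. Near a point of $E$ all the $y_a$ are close to $1$, and \eqref{function K} and the residue theorem give
\[
\sum_ac_a\log y_a=\frac{\mathcal K}{2\pi i}\oint_{|T-1|=1/2}\frac{T^{j-1}\log T}{\prod_a(T-y_a)}\,dT.
\]
The integral is holomorphic in $\epsilon$. At $\epsilon=0$ it is a nonzero multiple of the $(k-1)$st derivative of $T^{j-1}\log T$ at $T=1$. This derivative is nonzero, because the $j$th derivative is $(j-1)!/T$ and $j\le k-1$. The factor $\mathcal K$ vanishes to order exactly $k-1$. Therefore $\omega$ is nonzero, and it has a zero of order $k-2$ at each point of $E$.

A nonzero differential on a curve of genus $0$ has degree $-2$. As $|E|\le2$, we conclude that
\[
|S|\ge(k-2)|E|+2\ge(k-1)|E|.
\]
This contradicts \eqref{upper}. \qed

\end{document}
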